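\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sep}{\mathit{Sep}}
\newcommand{\Mar}{\mathit{Mar}}
\newcommand{\Emar}{\mathit{Emar}}

\title{Tight Bounds for the Expected Separation-Margin of\\ Stochastic Geometric Objects, with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit linear separability for stochastic datasets in $\R^d$ that have $n$ elements of one color and $N\ge n$ of the other. Xue, Li and Janardan computed the \emph{expected separation-margin} (ESM) of such a set of points in $O(nN^d)$ time, and gave evidence that this is hard to improve. We compute the ESM in $O(N^d+n^2N^{d-1})$ time and linear space. We also prove, unconditionally, that this is optimal on the real RAM for every fixed $d\ge3$ and all $n\le N$. For $d=2$ we obtain $O(\min\{N^2+n^2N,\,N^2\log^2N\})$ time, against a lower bound of $\Omega(N^2)$. The same time bounds hold in expectation for balls and polytopes, where the previous bound was $O(nN^{d+1})$. For these objects we also reduce the time for the \emph{separable-probability} (SP) from $O(nN^d)$ to expected $O(nN^{d-1})$ for $d\ge3$, and to expected $O(nN\log(2N/n))$ for $d=2$. We close with applications to stochastic convex hulls.
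\end{abstract}

\section{Introduction}
A set of red and blue points is linearly separable if some hyperplane has the two colors strictly on opposite sides. Its separation-margin is the largest distance that such a hyperplane can keep from all the points. When the data are unreliable, both separability and margin become random. In the \emph{unipoint} model, each point has a known location and exists independently with a known probability. One then asks for the probability that the existent points are separable (SP), and for the expectation of their margin (ESM).

Xue, Li and Janardan \cite{XLJ} computed the SP in $O(nN^{d-1})$ time for $d\ge3$ and in $O(\min\{nN\log N,N^2\})$ time for $d=2$. They computed the ESM in $O(nN^d)$ time. They also showed that the margin can take $\Theta(nN^d)$ distinct values, so that a faster algorithm must add up these values without listing them. We give such an algorithm and determine how much can be gained. Our contributions are as follows.

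\begin{enumerate}
\item[(1)] We compute the ESM of points deterministically in $O(N^d+n^2N^{d-1})$ time and linear space, for every $d\ge2$. This saves a factor of $\Theta(\min\{n,N/n\})$. In the plane we also achieve $O(N^2\log^2N)$ time, which takes the case $n=N$ from cubic to nearly quadratic. (See Sections~\ref{sec:alg} and~\ref{sec:plane}.)

\item[(2)] We prove that every exact real-RAM algorithm for the ESM needs $\Omega(N^d+n^2N^{d-1})$ time for $d\ge3$, and $\Omega(N^2)$ time for $d=2$. Thus the complexity is $\Theta(N^d+n^2N^{d-1})$ for all $d\ge3$, and also for $d=2$ when $n=O(\sqrt N)$. (See Section~\ref{sec:lower}.)

\item[(3)] We obtain the time bounds of (1), in expectation, for balls and for polytopes with constantly many vertices. We compute the SP of such objects in expected time $O(nN^{d-1})$ for $d\ge3$ and $O(nN\log(2N/n))$ for $d=2$. The bounds of \cite{XLJ} for these objects are $O(nN^{d+1})$ for the ESM and $O(nN^d)$ for the SP. Our planar SP bound is a slight improvement even for points. (See Sections~\ref{sec:sp} and~\ref{sec:ext}.)

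\item[(4)] We apply these results to stochastic convex hulls and to approximating the ESM. (See Section~\ref{sec:app}.)
\end{enumerate}

None of the algorithms needs general position. We leave a gap of at most $\log^2N$ for the planar ESM when $n\gg\sqrt N$, and we do not lower the SP bound for points when $d\ge3$. The algorithms are described in the main text, and the remaining proofs are collected in Appendix~\ref{app:proofs}.

\subsection{Related work}
Geometric problems on stochastic points include minimum spanning trees \cite{KCS}, convex-hull membership \cite{AHSYZ}, and the diameter and width of the hull \cite{XLJ2}. J{\o}rgensen, L\"offler and Phillips \cite{JLP} computed the distribution of the optimum of an LP-type problem by enumerating its possible bases. The ESM algorithm of \cite{XLJ} similarly enumerates support sets. To our knowledge it has remained the fastest one.

Independently of \cite{XLJ}, Fink, Hershberger, Kumar and Suri \cite{FHKS} computed the SP of points in $O(N^d)$ time, allowing degeneracies. Their evidence of near-optimality in the plane rests on the 3SUM hypothesis, which has since been refuted \cite{AV}. Our lower bound for the ESM uses no hypothesis.

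We borrow several ideas. Charging each instance to a unique small witness, reducing the dimension in the SP problem, and carrying products of probabilities through a topological sweep all appear in \cite{FHKS,XLJ}. Lemma~\ref{lem:ray} adapts the folklore ray-crossing test for membership in a polytope. Lower bounds that count independent radicals go back to Shamos and Yuval \cite{SY} and Pippenger \cite{Pip}. Grigoriev, Singer and Yao \cite{GSY} extended them to logarithms and exponentials. What is new here is a way to sum, in bulk, the margins that share a radical, together with a count of the independent radicals in the ESM.

\subsection{Basic notations and preliminaries}\label{sec:prelim}
The dimension $d\ge2$ is constant, and the algorithms run on a real RAM with square roots. The dataset is $S=S_R\cup S_B$, with $1\le n=|S_R|\le|S_B|=N$. Its elements are numbered, red before blue. The letters $r$ and $b$ always denote red and blue elements.

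We treat points and balls together. An element $a$ has center $c_a$, radius $\rho_a\ge0$ and existence probability $p_a$. We write $q_a=1-p_a$ and $p_C=\prod_{a\in C}p_a$. The \emph{heights} in a unit direction $u$ are
\[
h_r(u)=u\cdot c_r-\rho_r,\qquad h_b(u)=u\cdot c_b+\rho_b .
\]
A set $T\subseteq S$ is \emph{mixed} if it contains both colors. For such a set, let
\[
g_T(u)=\min_{r\in T_R}h_r(u)-\max_{b\in T_B}h_b(u),\qquad
\Mar(T)=\tfrac12\max\{0,\ \max_{|u|=1}g_T(u)\}.
\]
It is separable iff $\Mar(T)>0$. As in \cite{XLJ}, a set that is not mixed is separable and has margin $0$. The \emph{instance} $T$ is the random set of existent elements, and $\Emar(S)$ is the expectation of $\Mar(T)$. We will use the products
\[
F_R(u,t)=\prod_{r:\,h_r(u)<t}q_r,\qquad F_B(u,t)=\prod_{b:\,h_b(u)>t}q_b .
\]
A product is stored as the number of its zero factors and the product of its other factors. Hence a factor can be inserted or removed in $O(1)$ time.

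Our algorithms use $O(1)$ auxiliary vectors, which we regard as part of the input. The input is \emph{generic} if the coordinates of the centers and auxiliary vectors, together with the radii unless these are all zero, are algebraically independent over $\mathbb Q$. We describe the algorithms and state the lemmas for generic input. Appendix~\ref{app:degenerate} removes this assumption at no asymptotic cost.

\begin{lemma}\label{lem:ties}
Suppose that a unit vector $u$ satisfies $h_a(u)=h_{a'}(u)$ for every edge $aa'$ of a forest on $S$. Then $u$ and the edge vectors $c_a-c_{a'}$ are linearly independent. In particular, the forest has at most $d-1$ edges.
\end{lemma}

\begin{lemma}\label{lem:sweep}
Let $\Sigma$ be an ellipsoid or an elliptic cylinder in a $3$-dimensional affine space. Consider $m$ curves cut from $\Sigma$ by non-tangent planes, such that unequal curves meet only transversally. A \emph{crossing} is a pair of unequal curves together with a common point.

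One can cut each curve into $O(1)$ directed arcs, independently of the other curves, and list all crossings so that those on each arc appear in order. This takes $O(m^2)$ expected time. If all the planes pass through one center of symmetry of $\Sigma$, it takes $O(m^2)$ deterministic time and $O(m)$ working space.
\end{lemma}

We call this procedure a \emph{sweep}. For $\tau\subseteq S$, put
\[
\Sigma_\tau=\{(u,t):\ |u|=1,\ h_a(u)=t\text{ for all }a\in\tau\}.
\]
If $|\tau|=d-2$, this set is empty, an ellipsoid, or (for $d=2$) a cylinder. Each $a\notin\tau$ defines a curve $\gamma_a$ on it by $h_a(u)=t$. The factor $q_a$ enters or leaves $F_R(u,t)$ or $F_B(u,t)$ only at $\gamma_a$. So each arc of a sweep can \emph{carry} these products: we compute them just after the start of the arc in $O(N)$ time, and update them in $O(1)$ time at each crossing. In all our sweeps, the transversality hypotheses follow from Lemma~\ref{lem:ties}.

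\section{Separable-probability}\label{sec:sp}
We begin with the SP, which needs only the simplest use of the sweep.

\subsection{Witnesses}
The probability that $T$ is not mixed takes linear time to compute. So it suffices to find the probability $\Sep^*(S)$ that $T$ is mixed and separable. Let $e_d$ be the last coordinate vector. For $e=\pm e_d$, let $\Sep^e(S)$ be the probability that $T$ is mixed and $g_T(u)>0$ for some unit $u$ with $e\cdot u>0$. Let $S'$ be the dataset in $\R^{d-1}$ obtained by deleting the last coordinate of every center.

\begin{definition}
An \emph{$e$-witness} is a triple $(C,u,t)$ such that $C$ is mixed, $(u,t)\in\Sigma_C$, $e\cdot u>0$, and there are numbers $\lambda_a>0$ $(a\in C)$ with
\[
\sum\lambda_r=\sum\lambda_b,\qquad e+\sum\lambda_rc_r-\sum\lambda_bc_b\in\R u .
\]
\end{definition}

\begin{lemma}\label{lem:sp}
In an $e$-witness, $|C|\le d$ and $C$ determines $(u,t)$. Moreover,
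\begin{align*}
\Sep^*(S)&=\Sep^{e_d}(S)+\Sep^{-e_d}(S)-\Sep^*(S'),\\
\Sep^e(S)&=\Pr[T\text{ is mixed and }g_T(e)>0]+\sum_{e\text{-witnesses }(C,u,t)}p_C\,F_R(u,t)F_B(u,t).
\end{align*}
\end{lemma}

\subsection{Computing the separable-probability}
The first term of $\Sep^e(S)$ takes $O(nN)$ time, by conditioning on the lowest existent red element. In dimension $1$, $\Sep^*$ is the sum of two such terms, which ends the recursion. There are $O(nN^{d-2})$ mixed sets with fewer than $d$ elements, and we handle each directly in $O(N)$ time. It remains to handle the witnesses with $|C|=d$.

Suppose $d\ge3$. The first $d-2$ elements of $C$ form a set $\tau$ that contains a red element. There are $O(nN^{d-3})$ such sets. For each one, we sweep the curves $\gamma_a$ on $\Sigma_\tau$, carrying $F_R$ and $F_B$. A witness appears at a crossing of the curves of its last two elements, where we recognize it and add its term in $O(1)$ time. The total expected time is $O(nN^{d-1})$.

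Suppose $d=2$. Split $S_B$ into $\lceil N/n\rceil$ groups of size at most $n$, and sweep each group together with $S_R$ on the cylinder $\Sigma_\emptyset$. This takes $O(nN)$ expected time in all. For each red arc, merge its $\lceil N/n\rceil$ sorted lists of crossings in $O(N\log(2N/n))$ time, keeping one copy of each red--red crossing. Then walk along the arc, carrying the products and adding the terms of the witnesses. We have proved the following.

\begin{theorem}\label{thm:sp}
The SP of a set of points and balls can be computed in expected time $O(nN^{d-1})$ for $d\ge3$, and $O(nN\log(2N/n))$ for $d=2$.
\end{theorem}

\section{Expected separation-margin}
\subsection{Definitions}
We use a variant of the support sets of \cite{XLJ}.

\begin{definition}
A \emph{basis} is a pair $(C,u)$ of a mixed set and a unit vector such that:
\begin{enumerate}
\item[1)] in direction $u$, the red elements of $C$ have a common height $t_R$ and the blue ones have a common height $t_B<t_R$;
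\item[2)] there are $\lambda_a>0$ $(a\in C)$ with $\sum\lambda_r=\sum\lambda_b=1$ and $\sum\lambda_rc_r-\sum\lambda_bc_b\in\R u$.
\end{enumerate}
Its \emph{type} is $(|C_R|,|C_B|)$. Its \emph{contribution} is $p_C\,F_R(u,t_R)\,F_B(u,t_B)\,(t_R-t_B)$.
\end{definition}

\begin{lemma}\label{lem:basis}
In a basis, $|C|\le d+1$ and $C$ determines $u$. The contributions of all bases add up to $2\Emar(S)$.
\end{lemma}

Only the bases of type $(1,d)$, of which there can be $\Theta(nN^d)$, are too numerous to list. Their direction is fixed, up to two choices, by the $d$ blue elements. For each such direction we need a weighted sum over the red centers that project into the simplex of the projected blue centers. We split this sum into one term for each facet of the simplex. Each term can then be maintained while a hyperplane turns about that facet.

Let $z\in\R^d$ be an auxiliary vector, and let $\sigma\subseteq S_B$ have $d-1$ elements. Then $\Sigma_\sigma$ is an ellipse or is empty. For $(u,t)\in\Sigma_\sigma$, set $\chi_{\sigma,r}(u,t)=1$ if the following three conditions hold, and $\chi_{\sigma,r}(u,t)=0$ otherwise:
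\begin{enumerate}
\item[1)] $h_r(u)>t$;
\item[2)] $u$ and the vectors $c_b-c_r$ $(b\in\sigma)$ are linearly independent;
\item[3)] when $z$ is expanded in these $d$ vectors, every $c_b-c_r$ has a positive coefficient.
\end{enumerate}
For $b'\in S_B\setminus\sigma$ and $(u,t)\in\Sigma_{\sigma\cup\{b'\}}$, Lemma~\ref{lem:ties} gives a unique expansion
\[
z=\mu u+\sum_{b\in\sigma\cup\{b'\}}\zeta_bc_b\qquad\text{with }\sum\zeta_b=0 .
\]
Put $s(\sigma,b',u)=-\operatorname{sign}\zeta_{b'}$. Finally, let $\pi_r(u)=p_rF_R(u,h_r(u))$.

\begin{lemma}\label{lem:ray}
The total contribution of the bases of type $(1,d)$ is
\begin{equation}\label{eq:ray}
\sum_{\sigma}\ \sum_{b'\notin\sigma}\ \sum_{(u,t)\in\Sigma_{\sigma\cup\{b'\}}}
s(\sigma,b',u)\,p_\sigma\,p_{b'}\,F_B(u,t)
\sum_{r}\chi_{\sigma,r}(u,t)\,\pi_r(u)\,(h_r(u)-t).
\end{equation}
Each $\chi_{\sigma,r}$ is locally constant on $\Sigma_\sigma$ outside $O(1)$ \emph{breakpoints}, which can be found in $O(1)$ time. No breakpoint satisfies $h_{b'}(u)=t$ with $b'\notin\sigma$, or $h_{r'}(u)=h_r(u)$ with $r'\ne r$.
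\end{lemma}

\subsection{Computing the expected separation-margin}\label{sec:alg}
\begin{theorem}\label{thm:esm}
For every $d\ge2$, the ESM of a set of points can be computed deterministically in $O(N^d+n^2N^{d-1})$ time and $O(N)$ space. For balls, the same time bound holds in expectation.
\end{theorem}

\paragraph{Small bases.}
There are $O(n^2N^{d-2})$ mixed sets that have fewer than $d$ elements, or have $d$ elements of which at least two are red. We handle each directly in $O(N)$ time. This leaves the type $(1,d-1)$ and the types $(k,d+1-k)$ for $1\le k\le d$.

\paragraph{The sweeps.}
Split $S_R$ into $O(1+n^2/N)$ \emph{batches} of at most $N/n$ elements each. For every batch $Q$ and every $\tau\subseteq S_B$ with $|\tau|=d-2$, we sweep the following curves on $\Sigma_\tau$:
\begin{itemize}
\item the \emph{blue curves} $\gamma_b$, for $b\in S_B\setminus\tau$;
\item the \emph{red curves} $\gamma_{r,r'}$ defined by $h_r(u)=h_{r'}(u)$, for $r\in Q$ and $r'\in S_R\setminus\{r\}$.
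\end{itemize}
There are at most $2N$ curves. Every arc carries $F_B(u,t)$. An arc of $\gamma_{r,r'}$ also carries $F_R(u,h_r(u))$, which it updates only at its crossings with the curves $\gamma_{r,r''}$ of the same first index.

Call $\gamma_b$ \emph{active} if $b$ is numbered after all elements of $\tau$. Then $\gamma_b=\Sigma_\sigma$ for $\sigma=\tau\cup\{b\}$, and each $\sigma$ is active exactly once per batch. An active arc also carries the vector
\[
X=\sum_{r\in Q}\chi_{\sigma,r}(u,t)\,\pi_r(u)\,(c_r,\rho_r,1)\in\R^{d+2}.
\]
We initialize $X$ in $O(|Q|n)=O(N)$ time. The part of the innermost sum of \eqref{eq:ray} that comes from $Q$ equals $X\cdot(u,-1,-t)$.

\paragraph{Maintaining $X$.}
The term of $r$ in $X$ changes in only two ways, and by Lemma~\ref{lem:ray} they never occur at the same point.

First, $\pi_r$ changes where the arc crosses a curve $\gamma_{r,r'}$. There it jumps between $p_rF$ and $p_rq_{r'}F$, where $F=F_R(u,h_r(u))$ is the value carried by the red arc. This update takes $O(1)$ time.

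Second, $\chi_{\sigma,r}$ changes at its breakpoints, which we call \emph{events}. If $(\sigma\cup\{r\},u)$ is a basis with $r\in Q$, then its point $(u,t_B)$ is an event too. An arc has $O(|Q|)$ events, but it stores only the next one, with ties broken by index. Before handling a crossing on the arc, we process all events that precede it. Any events left over are processed when the sweep ends.

To process an event, we compute $\pi_r$ from scratch in $O(n)$ time and update $X$ if the event is a breakpoint. We then find the next event by scanning $Q$. The events of one arc therefore cost $O(|Q|n)=O(N)$ time.

\paragraph{Collecting the contributions.}
The following rules use only the values just described and a constant-time test for being a basis.
\begin{enumerate}
\item[1)] Type $(1,d)$. At each crossing of an active arc with a blue curve $\gamma_{b'}$, add
\[
s(\sigma,b',u)\,p_\sigma\,p_{b'}\,F_B(u,t)\;X\cdot(u,-1,-t).
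\]
If both curves are active, do this for each. Over all sweeps, these terms add up to \eqref{eq:ray}.
\item[2)] Type $(1,d-1)$. Add the contribution at its event.
\item[3)] Type $(2,d-1)$. Test $\sigma\cup\{r,r'\}$ at each crossing of an active arc with $\gamma_{r,r'}$, where $r<r'$.
\item[4)] Type $(3,d-2)$, if $d\ge3$. Test $\tau\cup\{r,r',r''\}$ at each crossing of $\gamma_{r,r'}$ with $\gamma_{r,r''}$, where $r<r'<r''$.
\end{enumerate}
In rules 3 and 4, we add the contribution if the set forms a basis with the direction $u$ of the crossing. Rules 2--4 meet each basis of their type exactly once.

\paragraph{Types with $k\ge4$.}
Enumerate $C_B$ and the set $D$ of the first $k-2$ red elements of $C$. There are $O(n^{k-2}N^{d+1-k})=O(n^2N^{d-3})$ choices. Let $r$ be the first element of $D$. Intersect $\Sigma_{C_B}$ with the equations $h_r(u)=h_{r'}(u)$ for $r'\in D\setminus\{r\}$. This makes $d-2$ affine equations in all, so the result is an ellipsoid or is empty.

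On it we sweep the curves $\gamma_b$ $(b\notin C_B)$ and $\gamma_{r,r'}$ $(r'\notin D)$, carrying the two products as before. Each basis is found once, at a crossing of the curves of its last two red elements.

\paragraph{Cost.}
Each sweep takes $O(N^2)$ time. The number of sweeps is $O(N^{d-2}(1+n^2/N))$, which gives the time bound. For points, all the affine equations are homogeneous in $(u,t)$, so the deterministic case of Lemma~\ref{lem:sweep} applies. Each arc stores $O(1)$ numbers, so the space is $O(N)$. This proves Theorem~\ref{thm:esm}.

\subsection{The planar case}\label{sec:plane}
In the plane, the bases of type $(2,1)$ can be summed in bulk as well.

\begin{theorem}\label{thm:plane}
For $d=2$, the ESM of a set of points and disks can be computed deterministically in $O(N^2\log^2N)$ time and $O(N)$ space.
\end{theorem}

Rotate $u$ once around the circle. Keep the elements sorted in two lists, one by height and one by the \emph{lateral coordinate} $u^\perp\cdot c_a$. Each pair swaps at most twice in each list, and for generic input no two swaps are simultaneous. A priority queue on adjacent pairs produces all swaps in order, in $O(N^2\log N)$ time and linear space.

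Represent each element $a$ by the grid point (lateral rank, height rank), with the vector weight $\pi_a(u)(c_a,\rho_a,1)$. Here $\pi_b(u)=p_bF_B(u,h_b(u))$. A swap changes only the positions and weights of the two swapped elements, and their new values take $O(1)$ time to compute.

A basis of type $(1,1)$ is a lateral swap of $r$ and $b$ with $h_r(u)>h_b(u)$. It contributes $\pi_r(u)\pi_b(u)(h_r(u)-h_b(u))$. At a height swap of $b$ and $b'$ at height $t$, the pair $(\{r,b,b'\},u)$ is a basis iff $r$ is higher than both and lies laterally between them. These red elements are exactly those in a rectangle of the grid. If $X$ is their total weight, they contribute $p_bp_{b'}F_B(u,t)\,X\cdot(u,-1,-t)$. Type $(2,1)$ is symmetric.

We thus have a sequence of $O(N^2)$ operations, each of which adds a weight at a grid point or asks for a rectangle sum. The sequence does not depend on the answers. Cut it into blocks of $N$ operations, and start each block by inserting the current weighted points into an empty grid. With time as a third coordinate, a block becomes $O(N)$ weighted dominance sums among $O(N)$ points in $\R^3$. Multidimensional divide-and-conquer \cite{Ben} computes these in $O(N\log^2N)$ time and linear space. There are $O(N)$ blocks, which proves Theorem~\ref{thm:plane}.

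\subsection{Lower bound for computing expected separation-margin}\label{sec:lower}
For points, the margin of a basis with $d+1$ elements is a determinant divided by twice the square root of a Gram determinant. For type $(1,d)$, the radicand does not involve the red point. For type $(2,d-1)$ with $d\ge3$, it involves all $d+1$ points. Hence there can be $\Omega(N^d)$ radicals of the first kind and $\Omega(n^2N^{d-1})$ of the second. We show that an algorithm must spend a step on each.

\begin{theorem}\label{thm:lower}
Every deterministic or Las Vegas real-RAM algorithm that computes the ESM of $n$ red and $N\ge n$ blue points exactly has worst-case expected time $\Omega(N^d+n^2N^{d-1})$ for $d\ge3$, and $\Omega(N^2)$ for $d=2$. This holds even if all existence probabilities are $1/2$, and even if the floor function, $k$-th roots, $\exp$, $\log$, $\sin$, $\cos$ and $\arctan$ each take one step.
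\end{theorem}

In particular, for $d\ge3$ the $O(nN^d)$ bound of \cite{XLJ} is optimal at the two extremes $n=O(1)$ and $n=\Omega(N)$, and is not optimal when both $n$ and $N/n$ grow.

\section{Extension to general geometric objects}\label{sec:ext}
Balls have already been covered. As in \cite{XLJ}, we replace a polytope with $O(1)$ vertices by these vertices, which then exist together. In the \emph{multipoint} model, the elements are the possible locations of uncertain points, and the locations of one point exclude each other. In both cases the elements fall into independent single-colored \emph{groups}.

Our formulas use $p_{C_R}F_R(u,t)$ only as the probability that the elements of $C_R$ exist while the red elements below $t$ do not. The same is true of $\pi_r$ and of the blue products. With groups, such a probability has one factor per group. That factor can be computed in $O(1)$ time from the group's required elements, together with the number and total probability of its forbidden elements.

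So each arc (in Section~\ref{sec:plane}, each element) stores these two numbers for every group. Initialization still takes $O(N)$ time, an update takes $O(1)$ time, and computing $\pi_r$ from scratch takes $O(n)$ time. This gives the following.

\begin{theorem}
The time bounds of Theorems~\ref{thm:sp}, \ref{thm:esm} and~\ref{thm:plane} hold in expectation for datasets of balls and polytopes with $O(1)$ vertices. They also hold in the multipoint model, with $n$ and $N$ counting locations. The space used is $O(N^2)$.
\end{theorem}

\section{Applications}\label{sec:app}
\subsection{Stochastic convex hulls}
The stochastic convex hull (SCH) of $m$ stochastic points is the convex hull of the existent ones. We count the distance to an empty hull as $0$. The first two problems below were posed in \cite{XLJ} and solved there in $O(m^d)$ time.
\begin{itemize}
\item \textbf{SCH $\varepsilon$-distant probability.} A query point is farther than $\varepsilon$ from a nonempty hull iff the ball of radius $\varepsilon$ around it is separable from the hull. Theorem~\ref{thm:sp} gives expected time $O(m^{d-1})$ for $d\ge3$ and $O(m\log m)$ for $d=2$.
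\item \textbf{Expected distance to a SCH.} The proof of Theorem~\ref{thm:lower} applies unchanged to a single red point of probability $1$. So $O(m^d)$ is optimal.
\item \textbf{Expected distance between two SCHs.} This is twice the ESM. For two planar sets of $m$ points it takes $O(m^2\log^2m)$ time.
\end{itemize}

\subsection{Approximating the expected separation-margin}
Theorem~\ref{thm:lower} concerns exact computation, and approximation can be faster. Suppose the points have $L$-bit integer coordinates. A positive squared distance between two hulls is a ratio of integer Gram determinants. So all positive margins lie strictly between some $y_0=2^{-O(L)}$ and $2^{O(L)}$.

Let $0<\varepsilon\le1$ and $y_i=(1+\varepsilon)^iy_0$. The probability $f(y)=\Pr[\Mar(T)>y]$ equals $\Sep^*$ of the balls of radius $y$ around the points. The quantity
\[
y_0f(y_0)+\sum_{i\ge0}(y_{i+1}-y_i)f(y_i)
\]
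is the expected margin after each positive margin is rounded up to the next $y_i$. Hence $O(L/\varepsilon)$ calls to Theorem~\ref{thm:sp} give a $(1+\varepsilon)$-approximation. For $d\ge3$ this takes $O(nN^{d-1}L/\varepsilon)$ expected time.

\begin{thebibliography}{99}
\bibitem{AHSYZ} P. K. Agarwal, S. Har-Peled, S. Suri, H. Y{\i}ld{\i}z and W. Zhang. Convex hulls under uncertainty. \emph{ESA} 2014. arXiv:1406.6599.
\bibitem{AV} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{Ben} J. L. Bentley. Multidimensional divide-and-conquer. \emph{Commun. ACM} 23, 1980.
\bibitem{EG} H. Edelsbrunner and L. J. Guibas. Topologically sweeping an arrangement. \emph{J. Comput. Syst. Sci.} 38, 1989.
\bibitem{EM} H. Edelsbrunner and E. P. M\"ucke. Simulation of simplicity. \emph{ACM Trans. Graph.} 9, 1990.
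\bibitem{FHKS} M. Fink, J. Hershberger, N. Kumar and S. Suri. Hyperplane separability and convexity of probabilistic point sets. \emph{SoCG} 2016, 38:1--38:16.
\bibitem{GSY} D. Grigoriev, M. Singer and A. Yao. On computing algebraic functions using logarithms and exponentials. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{JLP} A. J{\o}rgensen, M. L\"offler and J. M. Phillips. Geometric computations on indecisive and uncertain points. arXiv:1205.0273, 2012.
\bibitem{KCS} P. Kamousi, T. M. Chan and S. Suri. Stochastic minimum spanning trees in Euclidean spaces. \emph{SoCG} 2011.
\bibitem{Mul} K. Mulmuley. A fast planar partition algorithm, II. \emph{J. ACM} 38, 1991.
\bibitem{Pip} N. Pippenger. Computational complexity of algebraic functions. \emph{J. Comput. Syst. Sci.} 22, 1981.
\bibitem{SY} M. I. Shamos and G. Yuval. Lower bounds from complex function theory. \emph{FOCS} 1976.
\bibitem{XLJ} J. Xue, Y. Li and R. Janardan. On the separability of stochastic geometric objects, with applications. \emph{SoCG} 2016, 62:1--62:16. arXiv:1603.07021.
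\bibitem{XLJ2} J. Xue, Y. Li and R. Janardan. On the expected diameter, width, and complexity of a stochastic convex-hull. arXiv:1704.07028, 2017.
\bibitem{Yap} C.-K. Yap. Symbolic treatment of geometric degeneracies. \emph{J. Symb. Comput.} 10, 1990.
\end{thebibliography}

\appendix
\section{Detailed proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:ties}}
It suffices to prove independence for forests with at most $d$ edges. This rules out forests with exactly $d$ edges, and hence all larger ones.

Write the equations as $u\cdot v_i=w_i$, where $v_i$ is an edge vector and $w_i$ is a signed sum of two radii. Since the edges form a forest, the coordinates of the $v_i$ are algebraically independent. So their Gram matrix $\Gamma$ is invertible. If $u$ were in their span, we would have $1=|u|^2=w^{\mathsf T}\Gamma^{-1}w$. This equation fails when all radii vanish. It is therefore not an identity, and it fails for every generic input.

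\subsection{Proof of Lemma~\ref{lem:sweep}}
All projections and coordinate axes in this proof are given by generic auxiliary vectors. Hence no crossing falls on a point where a curve is cut.

A parallel projection to a plane splits $\Sigma$ into two sheets, on each of which it is injective. On each sheet the curves become $O(m)$ conic arcs, which we cut into $x$-monotone pieces and direct from left to right. The arrangement of $m$ algebraic arcs of bounded degree with $k$ intersections can be built in $O(m\log m+k)$ expected time \cite{Mul}. A topological sort of its vertices gives the required list.

In the central case, split $\Sigma$ by a plane through the center. Project each half from the center onto a parallel plane. The curves become lines. For a cylinder the image omits one point, the image of the axis, and we cut the lines through that point there. Topological sweep \cite{EG} visits the vertices of a simple arrangement of $m$ lines in $O(m^2)$ time and $O(m)$ space, in left-to-right order along each line.

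In both cases, we remove coincident curves and multiple intersections by perturbing the projected curves symbolically \cite{EM,Yap}. A transversal crossing survives and moves only infinitesimally, so crossings at distinct points of an arc keep their order. Any intersection that does not come from a crossing is recognized in $O(1)$ time and discarded.

\subsection{Proof of Lemma~\ref{lem:sp}}
Fix a mixed instance $T$. The unit vectors with $g_T(u)>0$ are those in the open convex cone
\[
\{u:\ u\cdot(c_r-c_b)>(\rho_r+\rho_b)|u|\text{ for all }r,b\in T\},
\]
which omits the origin. They therefore form a connected open subset of the sphere. This subset meets both open hemispheres $\pm e_d\cdot u>0$ iff it meets the equator, that is, iff the projection of $T$ is separable. The first identity follows.

Lemma~\ref{lem:ties} gives $|C|\le d$. Say that $T$ \emph{admits} the witness $(C,u,t)$ if $C\subseteq T$ and $h_r(u)\ge t\ge h_b(u)$ for all $r,b\in T$. This event has probability $p_CF_R(u,t)F_B(u,t)$, and it implies $g_T(u)=0$.

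Suppose that $T$ admits $(C,u,t)$. Write $e+\sum\lambda_rc_r-\sum\lambda_bc_b=\mu u$ and $\varrho=\sum\lambda_a\rho_a$. Taking the inner product with $u$ gives $\mu=e\cdot u+\varrho>0$. Every unit $v$ with $g_T(v)\ge0$ satisfies
\[
e\cdot v\le e\cdot v+\sum\lambda_rh_r(v)-\sum\lambda_bh_b(v)=\mu\,u\cdot v-\varrho\le e\cdot u,
\]
with equality only if $v=u$. So $T$ determines $u$, and hence $t$. In particular this holds for $T=C$. It also follows that $g_T(e)\le0$, since otherwise $u=e$ and $g_T(u)>0$.

Let $A$ be the set of elements of $T$ at height $t$, and apply Lemma~\ref{lem:ties} to a spanning tree of $A$. It shows that the multipliers, extended by zero to $A$, are unique. So $T$ admits only one witness. It also gives a vector $w\perp u$ with $w\cdot(c_r-c_b)=1$ for all $r,b\in A$. Turning $u$ slightly towards $w$ makes $g_T$ positive, so $T$ is counted in $\Sep^e(S)$.

Conversely, suppose that $T$ is counted in $\Sep^e(S)$ and $g_T(e)\le0$. Maximize $e\cdot u$ subject to $|u|=1$ and $h_r(u)\ge t\ge h_b(u)$ for all $r,b\in T$. The maximum is positive. By Lemma~\ref{lem:ties}, the constraints that are tight at a maximizer have independent gradients. The Karush--Kuhn--Tucker conditions therefore give multipliers $\lambda_a\ge0$ on the tight elements that satisfy the two relations defining a witness. If they all vanished, we would have $u=e$ and $g_T(e)=0$, which genericity excludes. So their support is mixed and gives a witness that $T$ admits. This proves the second identity.

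\subsection{Proof of Lemma~\ref{lem:basis}}
Lemma~\ref{lem:ties}, applied to spanning trees of $C_R$ and $C_B$, gives $|C|\le d+1$. Say that $T$ \emph{admits} the basis $(C,u)$ if $C\subseteq T$ and $T$ has no red element below $t_R$ and no blue element above $t_B$. This event has probability $p_CF_R(u,t_R)F_B(u,t_B)$.

Suppose that $T$ admits $(C,u)$. Write $\sum\lambda_rc_r-\sum\lambda_bc_b=\mu u$ and $\varrho=\sum\lambda_a\rho_a$. Then $\mu=t_R-t_B+\varrho>0$. For every unit $v$,
\[
g_T(v)\le\sum\lambda_rh_r(v)-\sum\lambda_bh_b(v)=\mu\,u\cdot v-\varrho\le t_R-t_B=g_T(u),
\]
with equality only if $v=u$. Thus $u$ is the unique maximizer of $g_T$, and $2\Mar(T)=t_R-t_B$. Taking $T=C$ shows that $C$ determines $u$.

It remains to show that every $T$ of positive margin admits exactly one basis. Let $u$ maximize $g_T$. Let $A_R$ be the lowest red elements of $T$ in direction $u$, and $A_B$ the highest blue ones. Project their centers onto $u^\perp$. If the two projected convex hulls were disjoint, some $w\perp u$ would satisfy $w\cdot(c_r-c_b)>0$ on $A_R\times A_B$. Turning $u$ towards $w$ would then increase $g_T$.

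So the projected hulls meet, and there are $\lambda_a\ge0$ on $A_R\cup A_B$, summing to $1$ in each color, with $\sum\lambda_rc_r-\sum\lambda_bc_b\in\R u$. Two different choices would give a linear relation among $u$ and the edge vectors of spanning trees of $A_R$ and $A_B$, contrary to Lemma~\ref{lem:ties}. The support of $\lambda$ therefore gives the only basis that $T$ admits.

\subsection{Proof of Lemma~\ref{lem:ray}}
Fix a set $\beta$ of $d$ blue elements, a point $(u,t)\in\Sigma_\beta$, and a red element $r$ with $h_r(u)>t$. Modulo $\R u$, there are unique expansions
\[
c_r\equiv\sum_{b\in\beta}\lambda_bc_b\quad\Big(\sum\lambda_b=1\Big),\qquad
z\equiv\sum_{b\in\beta}\zeta_bc_b\quad\Big(\sum\zeta_b=0\Big).
\]
The pair $(\beta\cup\{r\},u)$ is a basis iff all $\lambda_b>0$.

Put $\ell_b(y)=\lambda_b+y\zeta_b$. These are the barycentric coordinates of the projection of $c_r+yz$. The set $\Sigma_\beta$ has at most two points, so $u$ is algebraic over the data of $\beta$. The coordinates of $c_r$ and $z$ are algebraically independent over these data. Hence no $\lambda_b$ or $\zeta_b$ is zero, and no two functions $\ell_b$ have the same root.

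Let $I$ be the set of $y>0$ at which all $\ell_b$ are positive. It is empty or a bounded interval, because some $\zeta_b$ is negative. For $\sigma=\beta\setminus\{b'\}$, condition 2 in the definition of $\chi_{\sigma,r}$ holds because $\lambda_{b'}\ne0$. Condition 3 says that, for some $y>0$, the point $c_r+yz$ is congruent to a convex combination of the $c_b$ $(b\in\sigma)$ with positive coefficients. So $\chi_{\sigma,r}(u,t)=1$ iff the root of $\ell_{b'}$ is a positive endpoint of $I$.

The sign $s(\sigma,b',u)$ is $+1$ at the right endpoint of $I$ and $-1$ at a positive left endpoint. The left endpoint is $0$ iff all $\lambda_b>0$. Therefore
\[
\sum_{b'\in\beta}s(\beta\setminus\{b'\},b',u)\,\chi_{\beta\setminus\{b'\},r}(u,t)=
\begin{cases}1&\text{if }(\beta\cup\{r\},u)\text{ is a basis},\\0&\text{otherwise}.\end{cases}
\]
If $h_r(u)\le t$, both sides vanish. Multiplying by $p_\beta F_B(u,t)\pi_r(u)(h_r(u)-t)$ and summing over $\beta$, $(u,t)$ and $r$ gives \eqref{eq:ray}.

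By Cramer's rule, $\chi_{\sigma,r}$ is determined by the signs of $d+1$ affine functions of $(u,t)$. On the ellipse $\Sigma_\sigma$, each of them vanishes identically or has at most two zeros. We take these isolated zeros as the breakpoints. They are algebraic over the data of $\sigma$, $r$ and $z$. The center of any other element is algebraically independent over these data and the radii, and $u\ne0$. This proves the last assertion.

\subsection{Proof of Theorem~\ref{thm:lower}}
Assume $N\ge d$. We run the argument with $k=1$, and also with $k=2$ if $d\ge3$ and $n\ge2$.

\paragraph{The inputs.}
Color $k$ vertices of a regular $d$-simplex red and the other $d+1-k$ blue. The segment between the centroids of the red face and the blue face is perpendicular to both faces. So the vertices form a basis, and this remains true after a small perturbation.

Distribute the red and blue points evenly among small neighborhoods of the vertices of their color, in a generic position $x_0$. Let $\mathcal C$ be the family of sets that have one point near each vertex. If $k=1$, we use only one fixed red point in these sets. Every member of $\mathcal C$ gives a basis. The size $M$ of $\mathcal C$ is $\Omega(N^d)$ for $k=1$, and $\Omega(n^2N^{d-1})$ for $k=2$.

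The conditions ``$T$ admits a basis with set $C$'' and ``$\Mar(T)=0$'' are semialgebraic over $\mathbb Q$. Since $x_0$ is generic, their truth values are constant on an open ball $U$ around $x_0$. On $U$ we thus have
\[
E:=2\Emar=\sum_C P_C\,y_C ,
\]
where $C$ ranges over the sets of all bases at $x_0$. Here $P_C$ is a constant, and it is positive because the instance $T=C$ admits its own basis. The function $y_C>0$ is the distance between the affine hulls of $C_R$ and $C_B$. After shrinking $U$, it is analytic and $y_C^2$ is a rational function of the input $x$.

For $C\in\mathcal C$ we have $y_C^2=\Delta_C^2/G_C$, where $\Delta_C$ is a determinant and $G_C=G(v_1,\dots,v_{d-1})$. Here $G$ is the Gram determinant, and the vectors $v_i$ join the first point of each color in $C$ to the other points of that color.

\paragraph{The radicands are independent.}
Let $K_0=\mathbb C(x)$. We claim that no nonempty product of distinct $G_C$ $(C\in\mathcal C)$ is a square in $K_0$.

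Substituting the coordinate vectors $e_3,\dots,e_d$ for $v_2,\dots,v_{d-1}$ turns $G$ into $(v_1^{(1)})^2+(v_1^{(2)})^2$, which is not a square. So $G$ has an irreducible factor $f$ over $\mathbb C$ of odd multiplicity. The connected group $GL_{d-1}(\mathbb C)$ acts on the tuple $(v_i)$ by linear combinations, and it changes $G$ only by scalars. It therefore fixes each of the finitely many irreducible factors of $G$ up to a scalar. Since the group contains the permutations of the $v_i$, the factor $f$ involves every $v_i$.

The map from $x$ to $(v_i)$ is linear and surjective. So $f$ gives an irreducible factor $f_C$ of $G_C$ of odd multiplicity. Permuting the points of one color in $C$ also acts through $GL_{d-1}(\mathbb C)$. Hence $f_C$ involves every blue point of $C$ if $k=1$, and every point of $C$ if $k=2$. Any other member $C'$ of $\mathcal C$ omits one of these points, so $f_C$ does not divide $G_{C'}$. The claim follows.

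\paragraph{The answer generates all the radicals.}
We work in the quotient field of the complex-valued real-analytic functions on $U$. The field $L$ generated over $K_0$ by all the $y_C$ is Galois over $K_0$, and each automorphism sends every $y_C$ to $\pm y_C$. If an automorphism fixes $E$, then the terms $P_Cy_C$ whose signs it changes add up to zero. These terms are positive, so there are none. Hence $K_0(E)=L$, and every $G_C$ with $C\in\mathcal C$ is a square in $K_0(E)$.

\paragraph{Each step supplies at most one radical.}
Suppose that the algorithm has expected time at most an integer $m$ on every input in $U$. Then every input has a run of at most $m$ steps. There are only countably many finite sequences of random choices, so one of them gives such a run on a non-null set of inputs. Fix this sequence.

A nonconstant analytic function takes integer values only on a null set. By induction on the steps, almost every input therefore has a neighborhood on which the first $m$ instructions and addresses are the same and all computed values are analytic. On one such ball, twice the output agrees with $E$ on a non-null set, and hence identically. We shrink $U$ to this ball.

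The computed values lie in a tower $K_0\subseteq K_1\subseteq\dots\subseteq K_m$ with $E\in K_m$. Arithmetic, comparisons and floors do not enlarge the field. Every other step gives $K_{i+1}=K_i(y)$ in one of two ways:
\begin{enumerate}
\item[(a)] $\partial y/y\in K_i$ for every partial derivative $\partial$. This covers roots and $\exp$, and also $\sin\phi$ and $\cos\phi$ by taking $y=\exp(\sqrt{-1}\,\phi)$.
\item[(b)] $\partial y\in K_i$ for every $\partial$. This covers $\log$ and $\arctan$.
\end{enumerate}
In particular, each $K_i$ is closed under differentiation.

We show that $K_{i+1}$ contains at most one quadratic extension of $K_i$. If $y$ is transcendental over $K_i$, it contains none. Otherwise, differentiate the minimal equation $y^j+a_1y^{j-1}+\dots+a_j=0$.

In case (a), minimality gives $\partial a_j=j(\partial y/y)a_j$ for every $\partial$. So $y^j/a_j$ is constant and $y^j\in K_i$. Since $K_i$ contains all roots of unity, the extension is cyclic, and it has at most one quadratic subextension. In case (b), minimality gives $\partial(jy+a_1)=0$ for every $\partial$, so $y\in K_i$.

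Let $V_i\subseteq\mathbb F_2^{\mathcal C}$ be the space of subfamilies of $\mathcal C$ for which the product of the $G_C$ is a square in $K_i$. Two elements of $V_{i+1}$ that are independent modulo $V_i$ would give two different quadratic extensions of $K_i$ inside $K_{i+1}$. So $\dim V_{i+1}\le\dim V_i+1$. We showed that $\dim V_0=0$ and $\dim V_m=M$. Hence $m\ge M$, and the two choices of $k$ give the theorem.

\section{Degenerate inputs}\label{app:degenerate}
We use symbolic perturbation \cite{EM,Yap}. Every geometric decision in our algorithms is a fixed semialgebraic condition on $O(1)$ input numbers. By quantifier elimination, it is decided by the signs of $O(1)$ nonzero polynomials of bounded degree.

Let $K\ge2$ exceed these degrees, and those of the rational functions used below. Set the auxiliary vectors to zero, and then add $\varepsilon^{K^i}$ to the $i$-th geometric input number, for $i=1,2,\dots$. When we compute the ESM of points, the radii stay zero. Distinct monomials in the perturbations become distinct powers of $\varepsilon$, and their exponents can be compared lexicographically. So each polynomial has a fixed nonzero sign for all small $\varepsilon>0$, which we find in $O(1)$ time. We branch according to these signs. This is the branch taken by every generic input close enough to the perturbed one.

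For the SP, we first add $\varepsilon$ to every radius. The whole perturbation then changes each $g_T$ by $-2\varepsilon+O(\varepsilon^K)$, uniformly in $u$. For small $\varepsilon$, the maximum of $g_T$ is now positive if $T$ was separable and negative if it was not. So the nearby generic inputs have the same SP as the original input. The output depends only on the branch and the probabilities, and is therefore correct.

For the ESM, the output along the chosen branch is a polynomial in the centers, the radii and the directions $u$ at which terms are added. Its coefficients depend only on the probabilities. Each of these directions has the form
\[
u=a\pm\sqrt{1-|a|^2}\;\frac{w}{|w|},\qquad |a|<1 .
\]
Here $a$ is the least-norm solution of the height equations that define the term. If there are $d-1$ such equations, $w$ is the cross product of their edge vectors. Otherwise $w$ is the component of $c_r-c_b$ orthogonal to the edge vectors, for some $r,b$ in the basis.

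Both $a$ and $w$ are rational functions of $O(1)$ input numbers. So the limit of $u$ as $\varepsilon\to0$ exists and can be read from the lowest-order terms in $O(1)$ time. The ESM is continuous in the centers and radii. Hence the output formula is correct at the perturbed input, and its limit is the ESM of the original input. We obtain this limit by using the unperturbed centers and radii, and the limits of the directions, in all the sums.

\end{document}
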